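# The exact range of the Sobolev norm inequalities for the inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_a=-\Delta+a|x|^{-2}$ on $\mathbb R^d$. For all $d\ge2$, $a\ge-(d-2)^2/4$, $s>0$ and $1\le p\le\infty$, we determine exactly when either of $\|(-\Delta)^{s/2}f\|_p$ and $\|L_a^{s/2}f\|_p$ controls the other on test functions. In particular, $\|(-\Delta)^{s/2}f\|_p\lesssim\|L_a^{s/2}f\|_p$ holds for all but finitely many $p$. It was previously known on an interval of exponents that is empty for large $s$. We also treat power weights, Lorentz endpoints and bounded angular coefficients, and we identify the $L^p$ domain of $L_a^{s/2}$ away from the exceptional exponents.

## 1. Introduction

Let $d\ge2$ and $a\ge-(d-2)^2/4$. Write $\mathcal D=C_c^\infty(\mathbb R^d)$ and $\mathcal D_0=C_c^\infty(\mathbb R^d\setminus\{0\})$. Let $L_a$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $\mathcal D_0$. For $\ell\in\mathbb N_0=\{0,1,2,\dots\}$ put
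$$\sigma^a_\ell=\tfrac{d-2}2-\sqrt{\big(\ell+\tfrac{d-2}2\big)^2+a},\qquad \sigma=\sigma_0^a .$$
Thus $\sigma^0_\ell=-\ell$. We study the inequalities
$$\|(-\Delta)^{s/2}f\|_p\lesssim\|L_a^{s/2}f\|_p,\tag{R}$$
$$\|L_a^{s/2}f\|_p\lesssim\|(-\Delta)^{s/2}f\|_p.\tag{RR}$$

### 1.1. Known results

Killip, Miao, Visan, Zhang and Zheng [1, Theorem 1.2] considered $d\ge3$, $0<s<2$, $1<p<\infty$ and $f\in\mathcal D$. They proved (R) for $s+\sigma<d/p<d-\sigma$, and (RR) for $\max(s,\sigma)<d/p<d-\sigma$.

The best general result we know is due to Miao, Su and Zheng [2]. For $d\geq 2$, $s>0$, $1<p<\infty$ and $f\in\mathcal D_0$, they prove
$$\text{(R) if } s+\sigma<\tfrac dp<d-\sigma,\qquad \text{(RR) if } \max(s,\sigma)<\tfrac dp<d+s-\sigma. \tag{1.1}$$
They also treat negative orders. Muckenhoupt-weighted versions of [1] are in [3].

More is known at special orders.

- For $s=1$, Hassell and Lin [4] found the range of boundedness of the Riesz transform on metric cones with smooth angular potentials. He [5] proved restricted weak type at the two ends of that range, and a sharp reverse inequality.
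- For $s=2$, Metafune, Sobajima and Spina [6] characterized the weighted Rellich and Calderón–Zygmund inequalities. These hold off a discrete set of parameters.
- For $p=1$ and $a>0$, the cases $s=2$ and $s=1$ of (R) follow from facts about general nonnegative potentials (Kato's inequality and [7], respectively).

### 1.2. Conventions

For $f\in\mathcal D$ and $s>2\sigma-d$, let $L_a^{s/2}f$ be the distribution on $\mathbb R^d\setminus\{0\}$ given by
$$\varphi\mapsto\int\lambda^{s/2}\,d\langle E_\lambda f,\bar\varphi\rangle,$$
where $E_\lambda$ is the spectral resolution of $L_a$. This is the usual function whenever $f$ is in the domain of $L_a^{s/2}$. The norm of a distribution is $+\infty$ unless it is a function in the space in question. So an inequality also asserts that its left side is finite whenever its right side is.

Define
$$m^a_\ell(z)=2^s\,\frac{\Gamma\big(\frac{z-\sigma^a_\ell}2\big)\,\Gamma\big(\frac{d+s-z-\sigma^a_\ell}2\big)}{\Gamma\big(\frac{z-s-\sigma^a_\ell}2\big)\,\Gamma\big(\frac{d-z-\sigma^a_\ell}2\big)} .\tag{1.2}$$
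Let $\chi$ be the indicator function of $\{0,2,4,\dots\}$. The order of vanishing of $m^a_\ell$ at $z$, counted negatively at poles, is
$$N^a_\ell(z)=\chi(s+\sigma^a_\ell-z)+\chi(z-d+\sigma^a_\ell)-\chi(\sigma^a_\ell-z)-\chi(z-d-s+\sigma^a_\ell).$$
All the zeros lie in the discrete set
$$\mathcal E_a=\{s+\sigma^a_\ell-2k,\ \ d-\sigma^a_\ell+2k\ :\ \ell,k\in\mathbb N_0\}.$$

### 1.3. New results

**Theorem 1 (complete classification).** *Let $a\neq0$, $s>0$ and $1\le p\le\infty$.*

*(a) Inequality (R) holds on $\mathcal D$ if and only if it holds on $\mathcal D_0$, if and only if*
$$N^a_\ell(d/p)\le N^0_\ell(d/p)\quad\text{for all }\ell.$$
*In particular, (R) holds for every $p\in[1,\infty)$ with $d/p\notin\mathcal E_a$. This excludes only finitely many $p$.*

*(b) Inequality (RR) holds on $\mathcal D_0$ if and only if $N^a_\ell(d/p)\ge N^0_\ell(d/p)$ for all $\ell$, and either $s$ is an even integer or $\sigma<d/p<d+s-\sigma$.*

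*(c) Inequality (RR) holds on $\mathcal D$ if and only if it holds on $\mathcal D_0$ and $N^a_\ell(s-\ell-2k)\ge1$ for all $\ell,k\in\mathbb N_0$ with $s-\ell-2k>d/p$.*

**Examples.** Take $d=3$, $a=-1/4$ and $s=1$. Then (1.1) gives (R) only for $6/5<p<2$. By Theorem 1, (R) holds exactly for
$$p\in[1,\infty)\setminus\{6/5,\ 2,\ 18+12\sqrt2\}.$$
The two norms are finite and equivalent on $\mathcal D$ exactly for $p\in(1,3)\setminus\{6/5,2\}$.

For $d=7$, $a=-6$ and $s=3$, (1.1) gives (RR) for $1<p<7/3$. Its exact range on $\mathcal D$ is $1\le p<7/2$.

Theorem 1 is a case of a criterion for two couplings and an arbitrary power weight. For $\beta\in\mathbb R$ put
$$\|U\|_{p,\beta}=\big\||x|^{\beta-d/p}U\big\|_p .$$

**Theorem 2.** *Let $a,b\ge-(d-2)^2/4$, $\sigma^*=\max(\sigma_0^a,\sigma_0^b)$ and $s>2\sigma^*-d$. Let $\beta\in\mathbb R$ and $1\le p\le\infty$. Fix $\beta_0$ with $\max(s,\sigma^*)<\beta_0<d+s-\sigma^*$, and let $J$ be the open interval between $\beta$ and $\beta_0$. Put $M_\ell=m^b_\ell/m^a_\ell$, and for $c\in\{a,b\}$ put*
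$$n^c_\ell(z)=m^c_\ell(z)\ \text{ for the class }\mathcal D_0,\qquad n^c_\ell(z)=m^c_\ell(z)\,\Gamma\big(\tfrac{z-s+\ell}2\big)\ \text{ for the class }\mathcal D.$$
*Then $\|L_b^{s/2}f\|_{p,\beta}\lesssim\|L_a^{s/2}f\|_{p,\beta}$ holds on the given class if and only if, for every $\ell$,*

*(i) $M_\ell$ has no pole at $\beta$, and*

*(ii) $M_\ell$ and $n^b_\ell$ have no common pole in $J$.*

*If $1<p<\infty$ and $\beta=d/p$, then $\|L_b^{s/2}f\|_{L^{p,\infty}}\lesssim\|L_a^{s/2}f\|_{L^{p,1}}$ holds on the class if and only if, for every $\ell$, (ii) holds and $M_\ell$ has at most a simple pole at $\beta$.*

The main phenomenon does not depend on rotational symmetry. Let $S=S^{d-1}$, let $V\in L^\infty(S)$ be real, and assume
$$A_V=-\Delta_S+V+\tfrac{(d-2)^2}4\ \ge0 .$$
Let $\nu_0^2\le\nu_1^2\le\cdots$ be the eigenvalues of $A_V$, with $\nu_j\geq0$, and put $\sigma_j^V=\frac{d-2}2-\nu_j$. Define $\mathcal E_V$ from the $\sigma^V_j$ as above. Let $L_V$ be the Friedrichs extension of $-\Delta+V(x/|x|)|x|^{-2}$.

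**Theorem 3.** *Let $1\le p<\infty$. Suppose that $0<s\le2$, or that $V$ is constant and $s>0$. If $d/p\notin\mathcal E_V$, then*
$$\|(-\Delta)^{s/2}f\|_p+\||x|^{-s}f\|_p\lesssim\|L_V^{s/2}f\|_p\qquad(f\in\mathcal D_0).$$
*The reverse inequality holds whenever $\sigma_0^V<d/p<d+s-\sigma_0^V$.*

These results are consistent with the unboundedness of the Riesz transform in [4], because an estimate on test functions need not extend to $L_a^{-s/2}g$ for general $g$. The next theorem shows what the test functions miss.

For $1<p<\infty$ and $\sigma<d/p<d-\sigma$, the semigroup $e^{-tL_a}$ acts on $L^p$. Let $H_a^{s,p}$ be the domain of the corresponding fractional power $L_a^{s/2}$ in $L^p$, with the graph norm. Let $X^{s,p}$ be the closure of $\mathcal D_0$ in the norm $\|f\|_{H^{s,p}}+\||x|^{-s}f\|_p$. This space does not depend on $a$.

**Theorem 4.** *Let $s>0$, $1<p<\infty$, $\sigma<d/p<d-\sigma$ and $d/p\notin\mathcal E_a$. Then, as a topological direct sum,*
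$$H^{s,p}_a=X^{s,p}\oplus\operatorname{span}\Big\{|x|^{2k-\sigma^a_\ell}e^{-|x|^2}Y\big(\tfrac x{|x|}\big):\ \ell,k\in\mathbb N_0,\ \ s+\sigma^a_\ell-2k>\tfrac dp\Big\},$$
*where $Y$ runs over the spherical harmonics of degree $\ell$. The second summand is finite-dimensional.*

If $s-d/p\notin\mathbb N_0$, the case $a=0$ and Sobolev embedding show that
$$X^{s,p}=\{f\in H^{s,p}:\partial^\alpha f(0)=0\text{ for }|\alpha|<s-d/p\}.$$
In the first example above, $H_a^{1,p}=H^{1,p}\oplus\mathbb C\,|x|^{-1/2}e^{-|x|^2}$ for $2<p<3$.

### 1.4. Method and credit

Mellin multipliers were used for this problem in [2]. Joint multipliers on the cylinder $\mathbb R\times S$ appear, for a related operator, in [8]. The principle that estimates on a cone fail only at a discrete set of weights, with singular functions appearing as these weights are crossed, goes back to Kondrat'ev [9] for differential operators. See also [6], and [10] for fractional powers on conic manifolds.

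Our proofs rest on two observations. First, the quotient of two Mellin symbols is $1$ plus a symbol of negative order. It therefore acts on every $L^p$, $1\le p\le\infty$, with no singular integral theory. Second, finiteness of the right side of an inequality forces the cancellations needed to move the Mellin contour.

## 2. The Mellin formula

Write $x=r\omega$. Let $(Y_j)$ be a real orthonormal basis of $L^2(S)$ with $A_VY_j=\nu_j^2Y_j$. For constant $V$ we take spherical harmonics, and $\ell$ denotes the degree of $Y_j$. The *components* of $U$ are
$$U_j(r)=\int_SU(r\omega)Y_j(\omega)\,d\omega.$$
They determine a locally integrable $U$, since $e^{-tA_V}$ maps $L^1(S)$ to $L^2(S)$ and tends strongly to the identity on $L^1(S)$. For constant $V$ they are also defined for distributions on $\mathbb R^d\setminus\{0\}$, and determine them.

Given $\beta$, the *cylinder form* of $U$ is $u(t,\omega)=e^{\beta t}U(e^t\omega)$. Thus $\|U\|_{p,\beta}=\|u\|_{L^p(\mathbb R\times S)}$.

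The Mellin transform is $\hat h(z)=\int_0^\infty r^{z-1}h(r)\,dr$. Let $f\in\mathcal D$. Integration by parts shows that $\hat f_j$ is meromorphic and decreases rapidly as $|\operatorname{Im}z|\to\infty$ in vertical strips. If $f\in\mathcal D_0$, it is entire. If $Y_j$ is a spherical harmonic of degree $\ell$, the Taylor series of $f_j$ at $0$ contains only the powers $r^{\ell+2k}$. Hence
$$\hat f_j(z)\big/\Gamma\big(\tfrac{z+\ell}2\big)\ \text{ is entire.}\tag{2.1}$$

Fix $\beta$ and $\beta_0$. Let $J$ be the open interval and $I$ the closed interval between them. Call $\Phi$ *regular* if:

- it is meromorphic in an open vertical strip containing $I$;
- it has finitely many poles there, all real and different from $\beta_0$;
- it decreases rapidly as $|\operatorname{Im} z|\to\infty$, uniformly in the strip.

For such $\Phi$ put
$$\Phi^\vee(r)=\frac1{2\pi i}\int_{\operatorname{Re}z=\beta_0}r^{-z}\Phi(z)\,dz .$$
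We use two facts.

**(F1)** If $\Phi$ has no pole on the closed interval between $\eta$ and $\beta_0$, then $e^{\eta t}\Phi^\vee(e^t)$ is a Schwartz function of $t$. Its Fourier transform, with kernel $e^{i\tau t}$, is $\Phi(\eta+i\tau)$. This follows by shifting the contour.

**(F2)** If $u(t)=e^{\beta t}\Phi^\vee(e^t)$ satisfies $\sup_n\int_n^{n+1}|u|<\infty$, then $\Phi$ has no pole in $J$. Indeed, use the hypothesis at one end of the $t$-axis and (F1) at the other. The Mellin integral of $\Phi^\vee$ then converges absolutely for $\operatorname{Re}z$ in $J$ or near $\beta_0$. It is holomorphic there, and it equals $\Phi$ near $\operatorname{Re}z=\beta_0$.

Put
$$G(w)=2^{s/2}\frac{\Gamma(\frac{w+1}2+\frac s4)}{\Gamma(\frac{w+1}2-\frac s4)},\qquad m(z,\nu)=G\big(\nu+z-\tfrac{d+s}2\big)\,G\big(\nu-z+\tfrac{d+s}2\big).$$
This is the expression (1.2) with $\sigma_\ell^a$ replaced by $\frac{d-2}2-\nu$.

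**Lemma 1.** *Suppose either that $V$ is constant, $f\in\mathcal D$ and $s>2\sigma^V_0-d$, or that $V$ is bounded, $f\in\mathcal D_0$ and $0<s\le2$. If $\max(s,\sigma_0^V)<\beta_0<d+s-\sigma_0^V$, then*
$$(L_V^{s/2}f)_j=\big[m(z,\nu_j)\hat f_j(z-s)\big]^\vee,$$
*and the function in brackets is regular.*

*Proof.* Regularity follows from the preceding remarks and Stirling's formula.

We use the standard diagonalization of the Friedrichs extension (see [2] or [11, §1.2]). The Hankel transform
$$\mathcal H_jh(\xi)=\int_0^\infty(r\xi)^{-\frac{d-2}2}J_{\nu_j}(r\xi)h(r)r^{d-1}dr$$
is unitary on $L^2(r^{d-1}dr)$. It turns $L_V$ on the $j$th component into multiplication by $\xi^2$.

The bound $|J_\nu(y)|\le(y/2)^\nu/\Gamma(\nu+1)$ gives $|\mathcal H_jf_j(\xi)|\lesssim\xi^{-\sigma^V_0}\|f_j\|_{L^2(r^{d-1}dr)}$ for $\xi\le1$. The constant depends only on $d$ and the support of $f$. So the definition in §1.2 does give a distribution when $2\sigma_0^V-d<s<0$. For $s\ge0$ this is clear.

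Write $\sigma_j=\sigma_j^V$. The classical Mellin transform of $J_\nu$ gives
$$\Theta(z):=\int_0^\infty y^{z-1-\frac{d-2}2}J_{\nu_j}(y)\,dy=2^{z-d/2}\frac{\Gamma(\frac{z-\sigma_j}2)}{\Gamma(\frac{d-z-\sigma_j}2)},$$
with absolute convergence for $\sigma_j<\operatorname{Re}z<\frac{d-1}2$. By Fubini,
$$\widehat{\mathcal H_jf_j}(z)=\Theta(z)\hat f_j(d-z)$$
in that strip. The right side is holomorphic and rapidly decreasing in $\sigma_j<\operatorname{Re}z<d$. By Mellin inversion and a contour shift, the identity holds in this larger strip, with an absolutely convergent Mellin integral. For $\phi\in C_c^\infty(0,\infty)$ in place of $f_j$, it holds for all $\operatorname{Re}z>\sigma_j$.

Now $\beta_0>\sigma_j$ and $\sigma_j<d+s-\beta_0<d$. Inserting the inversion formula for $\mathcal H_j\phi$, we find that the pairing of $L_V^{s/2}f$ with $\phi Y_j$ equals
$$\int_0^\infty\xi^{s+d-1}\,\mathcal H_jf_j\;\mathcal H_j\phi\,d\xi=\frac1{2\pi i}\int_{\operatorname{Re}z=\beta_0}\Theta(z)\Theta(d+s-z)\hat f_j(z-s)\hat\phi(d-z)\,dz .$$
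Since $\Theta(z)\Theta(d+s-z)=m(z,\nu_j)$, this is the claim. ∎

## 3. Multipliers of negative order on the cylinder

Let $\Sigma_\Lambda=\{\lambda\in\mathbb C:\operatorname{Re}\lambda\ge\Lambda,\ |\arg\lambda|\le\pi/3\}$, and write $\rho=|\lambda|+|\operatorname{Im}z|$. Call a sequence $(B_j)$ *admissible at $\beta$* (for $A_V$) if the following holds for some $\Lambda\ge1$ and some strip $\Omega=\{|\operatorname{Re}z-\beta|\le\varepsilon\}$ with $\varepsilon>0$.

**(A1)** Each $B_j$ is holomorphic near $\Omega$, with $B_j=O(|z|^{-1})$ and $B_j'=O(|z|^{-2})$ at infinity.

**(A2)** For $\nu_j\ge\Lambda$ we have $B_j(z)=B(z,\nu_j)$, where $B$ is holomorphic near $\Omega\times\Sigma_\Lambda$ and satisfies $|B|+\rho|\partial_zB|\lesssim\rho^{-1}$ on that set.

**Lemma 2.** *Let $(B_j)$ be admissible at $\beta$. There are functions $k_j$ with $e^{\varepsilon|t|/2}k_j\in L^1(\mathbb R)$ and*
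$$\int k_j(t)e^{(z-\beta)t}dt=B_j(z)\qquad(|\operatorname{Re}z-\beta|\le\varepsilon/2).$$
*There is also an operator $T$, bounded on $L^p(\mathbb R\times S)$ for all $1\le p\le\infty$, such that $(Tu)_j=k_j*u_j$.*

*Proof.* For $\lambda\in\Sigma_\Lambda$ and $t\ne0$ put
$$k(t,\lambda)=\frac1{2\pi i\,t}\int_{\operatorname{Re}z=\eta}\partial_zB(z,\lambda)e^{-(z-\beta)t}dz=\frac{e^{-(\eta-\beta)t}}{2\pi t}\int_{\mathbb R}\partial_zB(\eta+i\tau,\lambda)(e^{-i\tau t}-1)\,d\tau .$$
The first integral does not depend on $\eta\in[\beta-\varepsilon,\beta+\varepsilon]$. The second equality holds because $B$ vanishes at infinity. Taking $\eta=\beta+\varepsilon\operatorname{sgn}t$ and using $|e^{-i\tau t}-1|\lesssim|\tau t|^{1/2}$, we get
$$|k(t,\lambda)|\lesssim e^{-\varepsilon|t|}\,|t|^{-1/2}|\lambda|^{-1/2}.\tag{3.1}$$
By Fourier inversion, $\int k(t,\lambda)e^{(z-\beta)t}dt$ has $z$-derivative $\partial_zB$. It tends to $0$ as $|\operatorname{Im}z|\to\infty$, so it equals $B$. The map $\lambda\mapsto k(\cdot,\lambda)\in L^1(\mathbb R)$ is continuous on $\Sigma_\Lambda$ and holomorphic in its interior. The same construction applied to $B_j$ gives $k_j$.

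Increase $\Lambda$ so that it is not one of the $\nu_j$, and write $A=A_V$. We claim that
$$\|(\lambda^2-A)^{-1}\|_{L^p(S)\to L^p(S)}\lesssim|\lambda|^{-2}\qquad(\lambda\in\partial\Sigma_\Lambda,\ 1\le p\le\infty).\tag{3.2}$$
By the Trotter formula, $|e^{-tA}v|\le e^{t\|V\|_\infty}e^{t\Delta_S}|v|$. Hence $\|e^{-tA}\|_{p\to p}\le e^{t\|V\|_\infty}$, and $e^{-A/2}$ maps $L^1\to L^2$ and $L^2\to L^\infty$. In particular each $Y_j$ is bounded.

For large $\lambda\in\partial\Sigma_\Lambda$ we have $\operatorname{Re}\lambda^2=-|\lambda|^2/2$. There (3.2) follows from $(\lambda^2-A)^{-1}=-\int_0^\infty e^{t(\lambda^2-A)}dt$. On a compact part of $\partial\Sigma_\Lambda$, the point $\lambda^2$ stays in the $L^2$ resolvent set. There (3.2) follows from
$$(\lambda^2-A)^{-1}=-\int_0^1e^{t(\lambda^2-A)}dt+e^{\lambda^2}e^{-A/2}(\lambda^2-A)^{-1}e^{-A/2}.$$

With convolution taken in $t$ and $\partial\Sigma_\Lambda$ positively oriented, define
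$$Tu=\sum_{\nu_j<\Lambda}(k_j*u_j)Y_j+\frac1{2\pi i}\int_{\partial\Sigma_\Lambda}k(\cdot,\lambda)*\big[2\lambda(\lambda^2-A)^{-1}u\big]\,d\lambda .$$
By (3.1) and (3.2), the integrand has $L^p$ norm $O(|\lambda|^{-3/2})\|u\|_p$. So $T$ is bounded. Cauchy's formula gives $(Tu)_j=k_j*u_j$. ∎

For $K>0$ and $\mu=\sqrt{\lambda^2+K}$, put
$$q_K(z,\lambda)=(\mu+z-\beta)^{s/2}(\mu-z+\beta)^{s/2}.$$
For real $\lambda$ this is holomorphic and nonzero in $|\operatorname{Re}z-\beta|<\sqrt K$, and $q_K(\beta+i\tau,\lambda)=(\tau^2+\lambda^2+K)^{s/2}$.

**Lemma 3.** *Let each of $F_1,F_2$ be of the form $q_K(z,\lambda)$, or of the form $m(z,\sqrt{\lambda^2+c})$ with $c\ge-\nu_0^2$. Then*
$$B_j(z)=F_1(z,\nu_j)/F_2(z,\nu_j)-1$$
*satisfies (A2) and the decay conditions in (A1). It is admissible at $\beta$ if no $B_j$ has a pole at $\beta$.*

*Proof.* Let $z$ lie in a fixed vertical strip. Suppose either that $\lambda\in\Sigma_\Lambda$ with $\Lambda$ large, or that $\lambda=\nu_j$ is fixed and $|\operatorname{Im}z|$ is large. In both cases $w_\pm=\lambda\pm z$ satisfy $|w_\pm|\approx\rho$ and $|\arg w_\pm|\le2\pi/3$.

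Since $\sqrt{\lambda^2+c}=\lambda+O(1)$, each $F_i$ has the form $G_i(w_++\gamma_+)\,G_i(w_-+\gamma_-)$. Here $G_i(w)$ is $G(w)$ or $w^{s/2}$, and $\gamma_\pm$ are bounded and independent of $z$. By Stirling's formula,
$$w^{-s/2}G_i(w+\gamma)=1+O(|w|^{-1})$$
for large $w$ with $|\arg w|\le3\pi/4$, uniformly for bounded $\gamma$. By Cauchy's estimate, its $w$-derivative is $O(|w|^{-2})$ for $|\arg w|\le2\pi/3$. The factors $w_\pm^{s/2}$ cancel in $F_1/F_2$, which gives the bounds.

The finitely many $B_j$ with $\nu_j<\Lambda$ have only real poles. If none is at $\beta$, these $B_j$ are holomorphic in a thin strip about $\operatorname{Re}z=\beta$. ∎

**Lemma 4.** *Let $\|U\|_{p,\beta}<\infty$. Let $W$ be locally integrable on $\mathbb R^d\setminus\{0\}$, or a distribution there if $V$ is constant. Suppose that $U_j=\Phi_j^\vee$ and $W_j=\Psi_j^\vee$, where $\Phi_j,\Psi_j$ are regular and no $\Psi_j$ has a pole in $J$. Suppose also that $\Psi_j=(1+B_j)\Phi_j$ near $\operatorname{Re}z=\beta$, with $(B_j)$ admissible at $\beta$. Then the cylinder forms satisfy $w=u+Tu$. In particular,*
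$$\|W\|_{p,\beta}\le(1+\|T\|)\|U\|_{p,\beta}.$$

*Proof.* By (F2), $\Phi_j$ has no pole in $J$. Choose $\eta\neq\beta$ close to $\beta$, with $\eta\in J$ if $J\ne\emptyset$. By (F1), $e^{(\eta-\beta)t}u_j$ and $e^{(\eta-\beta)t}w_j$ are Schwartz functions with Fourier transforms $\Phi_j(\eta+i\tau)$ and $\Psi_j(\eta+i\tau)$. The function $e^{(\eta-\beta)t}k_j$ is integrable, with Fourier transform $B_j(\eta+i\tau)$. By the convolution theorem, $w_j=u_j+k_j*u_j$. So $w$ and $u+Tu$ have the same components. ∎

## 4. Proof of Theorem 2

We use §3 with $V=0$. Then $\nu_j=\ell+\frac{d-2}2$ and $m_\ell^c(z)=m(z,\sqrt{\nu_j^2+c})$.

For $f$ in the given class, put $U=L_a^{s/2}f$ and $W=L_b^{s/2}f$. By Lemma 1 and (2.1),
$$U_j=\Phi_j^\vee,\quad W_j=\Psi_j^\vee,\qquad\Phi_j=n^a_\ell F_j,\quad\Psi_j=n^b_\ell F_j=M_\ell\Phi_j,\tag{4.1}$$
with $F_j$ entire. Explicitly, $F_j(z)=\hat f_j(z-s)$ for $\mathcal D_0$, and $F_j(z)=\hat f_j(z-s)/\Gamma(\frac{z-s+\ell}2)$ for $\mathcal D$.

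**Sufficiency.** Assume (i), (ii) and $\|U\|_{p,\beta}<\infty$. By (F2), $\Phi_j$ has no pole in $J$. By (ii), at each point of $J$ at least one of $n_\ell^b$ and $M_\ell$ is holomorphic. The two formulas for $\Psi_j$ in (4.1) then show that $\Psi_j$ has no pole in $J$. By (i) and Lemma 3, $(M_\ell-1)$ is admissible at $\beta$. Lemma 4 gives the inequality.

**Necessity of (ii).** Let $z_0\in J$ be a pole of both $M_\ell$ and $n_\ell^b$. Fix $Y_j$ of degree $\ell$. There is $f=h(r)Y_j$ in the class with $F_j(z_0)\ne0$:

- If the class is $\mathcal D$ and $z_0=s-\ell-2k$ with $k\in\mathbb N_0$, take $h$ smooth, compactly supported and equal to $r^{\ell+2k}$ near $0$.
- Otherwise take any nonzero $h\ge0$ in $C_c^\infty(0,\infty)$.

Let $Q$ be the monic polynomial whose zeros are the poles of $n_\ell^a$ in $I$, with multiplicity. Replacing $f$ by $Q(s-x\cdot\nabla)f$ preserves the class and multiplies $F_j$ by $Q$.

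After this replacement $\Phi_j$ has no pole in $I$, so $\|U\|_{p,\beta}<\infty$ by (F1). On the other hand, $Qn_\ell^b$ has a pole at $z_0$. This is clear if $Q(z_0)\neq0$. If $Q(z_0)=0$, then $Qn_\ell^a$ is finite and nonzero at $z_0$, and $Qn_\ell^b=M_\ell\,Qn_\ell^a$. So $\Psi_j$ has a pole in $J$, and $\|W\|_{p,\beta}=\infty$ by (F2).

**Necessity of (i).** Fix $Y_j$ of degree $\ell$. Choose a nonzero polynomial $Q$ such that $Qm_\ell^a$ and $Qm_\ell^b$ have no poles in $I$. Let $e_a,e_b\ge0$ be their orders of vanishing at $\beta$. For $0\ne\phi\in C_c^\infty(\mathbb R)$ and $\delta>0$, define $f\in\mathcal D_0$ by
$$e^{(\beta-s)t}f(e^t\omega)=Q(\beta-\partial_t)[\phi(\delta t)]\,Y_j(\omega).$$
Put $\tilde\phi(\tau)=\int\phi(t)e^{i\tau t}dt$. By Lemma 1 and (F1), the cylinder form of $L_c^{s/2}f$ is $u^c(t)Y_j(\omega)$, where
$$u^c(t/\delta)=\frac1{2\pi}\int e^{-i\tau t}\,(Qm^c_\ell)(\beta+i\delta\tau)\,\tilde\phi(\tau)\,d\tau .$$
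All derivatives of $Qm_\ell^c$ grow at most polynomially on $\operatorname{Re}z=\beta$. Hence, as $\delta\to0$,
$$\delta^{-e_c}u^c(\cdot/\delta)\to C_c\,\phi^{(e_c)}\quad\text{in the Schwartz space},\qquad C_c\neq0.\tag{4.2}$$
Thus $\|L_c^{s/2}f\|_{p,\beta}\approx\delta^{e_c-1/p}$. The inequality forces $e_b\ge e_a$, which is (i).

**The Lorentz estimate.** Let $1<p<\infty$ and $\beta=d/p$. For any function $U$ with cylinder form $u$, we have
$$\sup_n\|u\|_{L^1([n,n+1]\times S)}\lesssim\|U\|_{L^{p,\infty}}\lesssim\|u\|_\infty,\qquad \|u\|_1\lesssim\|U\|_{L^{p,1}}\lesssim\sum_{n\in\mathbb Z}\|u\|_{L^\infty([n,n+1]\times S)} .\tag{4.3}$$
These follow from Hölder's inequality in Lorentz spaces, the fact that $|x|^{-d/q}\in L^{q,\infty}$, and the triangle inequality in $L^{p,1}$.

By (4.3), the proof that (ii) is necessary applies unchanged. For the functions in (4.2), (4.3) gives
$$\|L_a^{s/2}f\|_{L^{p,1}}\lesssim\delta^{e_a-1},\qquad \|L_b^{s/2}f\|_{L^{p,\infty}}\gtrsim\delta^{e_b}.$$
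So $e_a-e_b\le1$ is necessary. This says that $M_\ell$ has at most a simple pole at $\beta$.

Conversely, assume (ii) and that all poles at $\beta$ are simple. Write
$$M_\ell=1+B_\ell+\frac{c_\ell}{z-\beta},$$
where $c_\ell$ is the residue. By Lemma 3, only finitely many $c_\ell$ are nonzero and $(B_\ell)$ is admissible.

Let $U\in L^{p,1}\subset L^p$. As before, $\Psi_j$ has no pole in $J$, and we repeat the proof of Lemma 4. On the line $\operatorname{Re}z=\eta$ we have $(z-\beta)^{-1}=\int\kappa(t)e^{(z-\beta)t}dt$, where $\kappa=1_{(-\infty,0)}$ if $\eta>\beta$, and $\kappa=-1_{(0,\infty)}$ if $\eta<\beta$. We obtain
$$w=u+Tu+\sum_jc_\ell\,(\kappa*u_j)Y_j .$$
The sum is finite and is bounded pointwise by $C\|u\|_1$. By (4.3), its contribution to $\|W\|_{L^{p,\infty}}$ is $O(\|U\|_{L^{p,1}})$. The other two terms are bounded in $L^p$ by $C\|U\|_p$. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 to the couplings $a$ and $0$, with $\beta=d/p\in[0,d]$. Then $J\subset(0,d+s)$. For either class, $n^0_\ell$ has no pole in $(0,d+s)$. For $\mathcal D$, this is because the extra gamma factor cancels one in the denominator of (1.2).

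**(a)** Here $M_\ell=m^0_\ell/m^a_\ell$, and (ii) is automatic. Condition (i) says $N^a_\ell(\beta)\le N^0_\ell(\beta)$. If $p<\infty$, then $N_\ell^0(\beta)\ge0$. If $\beta\notin\mathcal E_a$, then $N_\ell^a(\beta)\le0$. Finally, $\mathcal E_a\cap[0,d]$ is finite because $\sigma_\ell^a\to-\infty$.

**(b)** Now $M_\ell=m^a_\ell/m^0_\ell=n^a_\ell/n^0_\ell$. Condition (i) says $N_\ell^a(\beta)\ge N_\ell^0(\beta)$. Every pole of $n^a_\ell$ in $J$ is a pole of $M_\ell$. So, for either class, (ii) says that no $n^a_\ell$ has a pole in $J$.

For $\mathcal D_0$ we have $n^a_\ell=m^a_\ell$. If $s$ is an even integer, this is a polynomial and (ii) holds.

Otherwise no cancellation occurs in (1.2), because $\sigma_\ell^a<d-\sigma_\ell^a$. The poles are then exactly $\sigma^a_\ell-2k$ and $d+s-\sigma_\ell^a+2k$ with $k\in\mathbb N_0$. So (ii) means $\sigma\le\beta\le d+s-\sigma$. If $\beta$ is one of these two endpoints, then $\beta>0$, since $\sigma\ne0$. In that case $N_0^a(\beta)=-1<N^0_0(\beta)$, and (i) fails.

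**(c)** The gamma function has no zeros, and its poles are simple. Therefore $m_\ell^a(z)\Gamma(\frac{z-s+\ell}2)$ has no pole in $J$ if and only if $m^a_\ell$ has none and vanishes at each point $s-\ell-2k\in J$. Since $\beta_0>s$, such a point lies in $J$ exactly when it exceeds $\beta$. ∎

## 6. Proof of Theorem 3

Let $\beta=d/p$, and choose $\beta_0$ so that Lemma 1 applies to both $V$ and $0$. For $f\in\mathcal D_0$ put
$$g(t,\omega)=e^{(\beta-s)t}f(e^t\omega),\qquad\text{so that}\qquad\|g\|_p=\||x|^{-s}f\|_p.$$
Fix $K>\|V\|_\infty+(1+|\beta-\beta_0|)^2$, and let $P_V=-\partial_t^2+A_V+K$ on $L^2(\mathbb R\times S)$. By (F1), $P_V^{s/2}g$ is the cylinder form of the function with components $[q_K(z,\nu_j)\hat f_j(z-s)]^\vee$. The functions in brackets have no poles in $I$.

Apply Lemmas 1, 3 and 4 to the quotients $q_K/m$ and $m/q_K$. This gives
$$\|P_V^{s/2}g\|_p\lesssim\|L_V^{s/2}f\|_p\qquad\text{if }\beta\notin\mathcal E_V,\tag{6.1}$$
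$$\|L_V^{s/2}f\|_p\lesssim\|P_V^{s/2}g\|_p\qquad\text{if }\sigma_0^V<\beta<d+s-\sigma_0^V.\tag{6.2}$$
Indeed, in (6.1) no $m(\cdot,\nu_j)$ vanishes at $\beta$, and in (6.2) none has a pole in $I$.

Next we show, with no condition on $\beta$, that
$$\|P_0^{s/2}g\|_p\lesssim\|(-\Delta)^{s/2}f\|_p+\|g\|_p.\tag{6.3}$$
Write $q_\ell=q_K(\cdot,\ell+\frac{d-2}2)$. Only finitely many $m_\ell^0$ vanish at $\beta$, each to order at most $2$. For these $\ell$ put $\tilde B_\ell=q_\ell\,e^{(z-\beta)^2}$, and for the others put $\tilde B_\ell=0$. This sequence is admissible; let $\tilde T$ be its operator from Lemma 2.

Since $1-e^{(z-\beta)^2}$ vanishes to order $2$ at $\beta$, the sequence $(q_\ell-\tilde B_\ell)/m_\ell^0-1$ is also admissible. Lemma 4 gives $\|P_0^{s/2}g-\tilde Tg\|_p\lesssim\|(-\Delta)^{s/2}f\|_p$, and (6.3) follows.

Finally we show that
$$\|g\|_p\lesssim\|P_V^{s/2}g\|_p\approx\|P_0^{s/2}g\|_p.\tag{6.4}$$
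We have $\|e^{-yP_V}\|_{p\to p}\le e^{-y}$ for $y>0$. Hence
$$P_V^{-s/2}=\Gamma(s/2)^{-1}\int_0^\infty y^{s/2-1}e^{-yP_V}dy$$
is bounded on $L^p$. This proves the first inequality, for both $V$ and $0$.

For the equivalence there are three cases.

- If $V$ is constant, apply Lemmas 3 and 4 to $q_{K+V}/q_K$ and its reciprocal.
- If $s=2$, use $P_V-P_0=V$ and the first inequality.
- If $\theta=s/2<1$, the spectral theorem and the resolvent identity give
$$P_V^\theta g-P_0^\theta g=\frac{\sin\pi\theta}\pi\int_0^\infty y^\theta(y+P_V)^{-1}V(y+P_0)^{-1}g\,dy .$$
Both resolvents have $L^p$ operator norm at most $(1+y)^{-1}$. So the difference is $O(\|g\|_p)$ in $L^p$, and the first inequality again gives the equivalence.

Now (6.2) applies to $V=0$, because $0<\beta\le d$. Together with (6.3) and (6.4), it yields
$$\|(-\Delta)^{s/2}f\|_p+\||x|^{-s}f\|_p\approx\|P_V^{s/2}g\|_p .$$
The theorem follows from (6.1) and (6.2). ∎

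## 7. Proof of Theorem 4

In the stated open range of $p$, the semigroup $e^{-tL_a}$ is uniformly bounded on $L^p$. For $d\ge3$ this is [1, Lemma 5.1]. For $d=2$ we have $a\ge0$, and it follows from domination by $e^{t\Delta}$. By interpolation with $L^2$, the semigroup is strongly continuous and analytic on $L^p$. The $L^p$ and $L^2$ fractional powers agree on $\mathcal D_0$, since they are given by the same semigroup integral.

By Theorem 3, the norms of $H_a^{s,p}$ and $X^{s,p}$ are equivalent on $\mathcal D_0$. So $X^{s,p}$ is the closure of $\mathcal D_0$ in $H_a^{s,p}$. Let $Z$ denote the finite-dimensional span in the theorem.

**Step 1: $Z\subset H_a^{s,p}$.** For a spherical harmonic $Y$ of degree $\ell$ and $t>0$, put
$$\gamma_t^Y=t^{\sigma^a_\ell-d/2}\,r^{-\sigma^a_\ell}e^{-r^2/4t}\,Y(\omega).$$
This lies in $L^2\cap L^p$ because $\sigma^a_\ell<\min(d/2,d/p)$. Weber's integral
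$$\int_0^\infty J_\nu(r\xi)r^{\nu+1}e^{-r^2/4t}dr=(2t)^{\nu+1}\xi^\nu e^{-t\xi^2}$$
shows that the Hankel transform of its radial part is $C\xi^{-\sigma^a_\ell}e^{-t\xi^2}$, with $C$ independent of $t$. Hence $e^{-\tau L_a}\gamma^Y_t=\gamma^Y_{t+\tau}$.

By analyticity, all $t$-derivatives of $\gamma^Y_t$ lie in $H_a^{s,p}$. The $k$th derivative is $\gamma^Y_t$ times a polynomial of exact degree $k$ in $r^2$. Taking $t=1/4$ gives $Z\subset H_a^{s,p}$.

**Step 2: $Z\cap X^{s,p}=\{0\}$.** A nonzero $f\in Z$ has a component asymptotic to $Cr^{2k-\sigma^a_\ell}$ at $0$, with $C\neq0$ and $s+\sigma^a_\ell-2k>d/p$. So $|x|^{-s}f\notin L^p$.

Since $Z$ is finite-dimensional, $X^{s,p}\oplus Z$ is a topological direct sum and a closed subspace of $H_a^{s,p}$. It remains to show that it is dense.

**Step 3: the span $\mathcal G$ of all $\gamma_t^Y$ is dense in $H_a^{s,p}$.** If $F\in L^{p'}$ annihilates $\mathcal G$, then
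$$\int_0^\infty F_j(r)r^{d-1-\sigma^a_\ell}e^{-r^2/4t}dr=0\qquad\text{for all }j\text{ and }t>0.$$
Uniqueness of the Laplace transform gives $F=0$. So $\mathcal G$ is dense in $L^p$.

Given $f\in H_a^{s,p}$, choose $f_n\in\mathcal G$ with $f_n\to f$ in $L^p$. For $\tau>0$ we have $e^{-\tau L_a}f_n\in\mathcal G$. By analyticity these converge to $e^{-\tau L_a}f$ in $H_a^{s,p}$. Finally, $e^{-\tau L_a}f\to f$ in $H_a^{s,p}$ as $\tau\to0$.

**Step 4: $\mathcal G\subset X^{s,p}\oplus Z$.** Fix $t$ and $Y$. Let $k_0\geq0$ be the least integer with $s+\sigma^a_\ell-2k_0\le d/p$. This inequality is strict, because $d/p\notin\mathcal E_a$.

Write $e^{-r^2/4t}=e^{-r^2}e^{(1-\frac1{4t})r^2}$ and expand the last factor in powers of $r^2$. The terms of degree less than $k_0$ give an element of $Z$. The remaining part $R$ of $\gamma_t^Y$ satisfies
$$|\partial^\alpha R(x)|\lesssim_\alpha|x|^{2k_0-\sigma^a_\ell-|\alpha|}\qquad(0<|x|\le2),$$
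and all its derivatives decrease rapidly at infinity.

Take a smooth dyadic partition of unity $\sum_{n\in\mathbb Z}\psi(2^{-n}x)=1$ on $\mathbb R^d\setminus\{0\}$, and put $R_n=\psi(2^{-n}\cdot)R\in\mathcal D_0$. By scaling,
$$\|R_n\|_{X^{s,p}}\lesssim2^{n(2k_0-\sigma^a_\ell+d/p-s)}\qquad(n\le0),$$
and the coefficient of $n$ in the exponent is positive. As $n\to+\infty$, the norms decay faster than any power of $2^{-n}$. Hence $R=\sum_n R_n\in X^{s,p}$.

Steps 2–4 give $H_a^{s,p}=X^{s,p}\oplus Z$. ∎
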